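\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\asi}{\textnormal{asi}}
\newcommand{\dom}{\textnormal{dom}}
\newcommand{\res}{\upharpoonright}
\newcommand{\Z}{\mathcal{Z}}

\title{The Five Color Theorem in Descriptive Combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a locally finite Borel graph with no $K_5$ minor and finite asymptotic separation index has a Borel proper $5$-coloring. It follows that every locally finite Borel graph with no $K_5$ minor, and in particular every planar one, can be $5$-colored Baire measurably, and measurably for any measure making it hyperfinite. Five colors is best possible. We also give Baire measurable versions of Thomassen's list coloring theorems for planar graphs.
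\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we determine how many colors are needed to color an infinite planar graph in several definable settings. Our main argument uses no embedding, and it applies to the larger class of graphs with no $K_5$ minor.

\begin{definition}
A graph \textit{has a $K_t$ minor} if it contains $t$ disjoint connected sets of vertices, any two of which are joined by an edge. It is \textit{planar} if all of its finite subgraphs are.
\end{definition}

Let $G$ be a graph and $A \subset V(G)$. We write $\rho_G$ for the path metric, $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $N[A]$ for $A \cup N(A)$. The subgraphs induced on $A$ and on its complement are $G \res A$ and $G - A$. The graph $G^r$ joins distinct vertices at distance at most $r$.

By the Four Color Theorem, a theorem of Wagner, and compactness, every graph with no $K_5$ minor is $4$-colorable. Compactness says nothing about the regularity of the coloring, which is what the following parameters measure.

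\begin{definition}
Let $G$ be a locally finite Borel graph on a Polish space, and $\mu$ a Borel probability measure on $V(G)$.
\begin{enumerate}
    \item $\chi_B(G)$, $\chi_{BM}(G)$, and $\chi_\mu(G)$ are the least numbers of colors in a Borel, Baire measurable, and $\mu$-measurable proper coloring of $G$.
    \item The \textit{asymptotic separation index} $\asi(G)$ \cite{dimension} is at most $s$ if for every $r$ there is a Borel partition $V(G) = U_0 \sqcup \cdots \sqcup U_s$ such that all components of each $G^r \res U_i$ are finite.
\end{enumerate}
\end{definition}

Our main result is that definability costs only one color.

\begin{theorem}\label{thm:main}
Let $G$ be a locally finite Borel graph with no $K_5$ minor. If $\asi(G) < \infty$, then $\chi_B(G) \leq 5$.
\end{theorem}

\begin{cor}\label{cor:main}
Let $G$ be a locally finite Borel graph with no $K_5$ minor, for example a planar one.
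\begin{enumerate}
    \item $\chi_{BM}(G) \leq 5$.
    \item If $\mu$ is any Borel probability measure on $V(G)$ for which $G$ is $\mu$-hyperfinite, then $\chi_\mu(G) \leq 5$.
\end{enumerate}
\end{cor}

No bound on the degrees is assumed. A standard example, recalled in Section \ref{subsec:sharp}, shows that $5$ cannot be lowered in any of these statements. Theorem \ref{thm:main} needs some hypothesis such as finite $\asi$, since even acyclic Borel graphs of bounded degree can have arbitrarily large Borel chromatic number \cite{Marks}.

For planar graphs in the Baire measurable setting, a second and much shorter argument also handles lists.

\begin{theorem}\label{thm:list}
Let $G$ be a locally finite planar Borel graph, and let $\Lambda$ be a Borel map assigning to each vertex a set of $k$ natural numbers. Suppose that $k = 5$, or $k = 4$ and $G$ is triangle-free, or $k = 3$ and $G$ has girth at least $5$. Then $G$ has a Baire measurable proper coloring $c$ with $c(v) \in \Lambda(v)$ for all $v$.
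\end{theorem}

The search for a definable coloring theorem for planar graphs goes back to Bean \cite{bean}, who obtained six colors for connected highly computable planar graphs. In the measurable setting, Angel, Benjamini, Gurel-Gurevich, Meyerovitch, and Peled \cite{ABGMP} obtained six colors for the Poisson--Voronoi map. Tim\'ar \cite{timar} obtained five for invariant random maps in the plane with no symmetries and few long edges. Bernshteyn \cite[Theorem 3.15]{bernshteyn} showed that $\chi_B \leq 5$ for planar graphs of subexponential growth, with better bounds in the absence of short cycles.

The closest result to ours is the recent theorem of Hsu, Sium, and Thornton \cite[Theorem 6.4]{HST}. It is the case of Corollary \ref{cor:main}(2) in which $G$ is planar and preserves $\mu$. These arguments for five colors all use an invariant measure or a restriction on growth. Without either, the best bound we know of in the literature for the settings of Theorem \ref{thm:main} and Corollary \ref{cor:main} is $7$, even for planar graphs. This comes from the general bound $2\chi(G) - 1$ of \cite{CM} and \cite{dimension}.

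Several of our ingredients are old. Spending a fifth color on alternate vertices of a separating cycle, and contracting the cycle, is a device of Albertson and Stromquist \cite{AS} which Tim\'ar also uses. Controlling the colors on a separator by contracting its far side comes from the theory of contraction-critical graphs of Dirac and Mader. Confining an extra color to a few level sets of a distance function is as in Kierstead \cite{kierstead}, and for partitions witnessing finite $\asi$ as in Qian and Weilacher \cite{QW}. What we add is a way to do without a nested family of far apart cycles. We allow separators to overlap, and we arrange them in a tree using nothing but a partition witnessing $\asi(G) \leq 1$.

Section \ref{sec:finite} contains the finite combinatorics. We prove Theorem \ref{thm:main} and Corollary \ref{cor:main} in Section \ref{sec:borel}, and Theorem \ref{thm:list} in Section \ref{sec:list}. Section \ref{sec:questions} discusses sharpness and lists some problems we leave open.

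\section{Separators}\label{sec:finite}

\subsection{Graphs with No $K_5$ Minor}

We use two classical facts. The first is Wagner's structure theorem \cite{wagner} (see \cite[Chapter 7]{diestel}), with the planar pieces further split along their separating triangles. The second follows from the first, the Four Color Theorem \cite{AH,RSST}, and compactness.

\begin{theorem}\label{thm:wagner}
Let $M$ be a countable graph with no $K_5$ minor.
\begin{enumerate}
    \item If $M$ is finite, it is a spanning subgraph of a graph $M^*$ with a tree decomposition of the following kind. Adjacent bags meet in a clique of size at most $3$. Each bag induces a complete graph on at most four vertices, a $4$-connected planar triangulation, or the Wagner graph $V_8$.
    \item $M$ is $4$-colorable.
\end{enumerate}
\end{theorem}

The graph $V_8$ is cubic and triangle-free, and in a $4$-connected triangulation every neighborhood induces a cycle. So within any bag, the neighbors of a vertex can be ordered cyclically in such a way that only consecutive ones can be adjacent. This is all we need to know about the bags.

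\subsection{Labeling a Neighborhood}

The next lemma deals with all the separators in a neighborhood at once. The vertices labeled $*$ will later receive the fifth color.

\begin{lemma}\label{lem:label}
Let $M$ be a finite graph with no $K_5$ minor, $x \in V(M)$, and $L = N(\{x\})$. Suppose $D := V(M) \setminus N[\{x\}]$ is independent. Then there is a function $f : L \rightarrow \omega \cup \{*\}$ such that:
\begin{enumerate}
    \item Adjacent vertices of $L$ have different labels.
    \item For each $d \in D$ there is an $\ell \in \omega$ such that the neighbors of $d$ with labels outside $\{*,\ell\}$ form a (possibly empty) clique in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M^*$ and its tree decomposition from Theorem \ref{thm:wagner}. For a vertex $v$, let $T_v$ be the subtree of bags containing $v$. List $T_x$ as $B_0,\ldots,B_m$ so that each $B_i$ with $i > 0$ is adjacent to an earlier bag, its \textit{parent}. Let $C_i$ be the set of $M^*$-neighbors of $x$ in $B_i$. The $C_i$ cover $L$, and may also contain vertices of $D$.

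Call a vertex of $C_i$ \textit{old} in $C_i$ if it lies in an earlier $C_j$, and \textit{new} otherwise. The old vertices lie, together with $x$, in the intersection of $B_i$ with its parent. So there are at most two, and if there are two they are adjacent in $M^*$. We can therefore write $C_i = \{v_1,\ldots,v_n\}$ so that only cyclically consecutive vertices can be adjacent, and the set of old vertices is $\emptyset$, $\{v_1\}$, or $\{v_1,v_n\}$.

We label all of $\bigcup_i C_i$. We treat the nonempty $C_i$ in order, and the new vertices of $C_i$ in the order $v_1,v_n,v_2,\ldots,v_{n-1}$. For $v$ new in $C_i$, let $E(v)$ be the set of $M$-neighbors of $v$ labeled before $v$.

We claim $E(v) \subset C_i$. If $u \in E(v)$, the triangle $xuv$ of $M^*$ lies in some bag, so there is a least $j$ with $u,v \in C_j$. Since $v$ is new, $j \geq i$. If $j > i$, then $u$ and $v$ are both old in $C_j$, so both lie in the parent of $B_j$, contradicting minimality. This proves the claim. It follows that $E(v_1) = \emptyset$ if $v_1$ is new, that $|E(v)| \leq 2$ always, and that equality requires $n \geq 3$, $v = v_{n-1}$, and $E(v) = \{v_{n-2},v_n\}$.

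Once $v_1$ has a label, let $\ell_i$ be $f(v_1)$ if this is a number, and $0$ otherwise. Label each new $v \in C_i$ as follows.
\begin{enumerate}
    \item[(a)] If $v \in D$, copy a numerical label from $E(v)$ if there is one, and otherwise use $0$.
    \item[(b)] If $v \in L$ and no member of $E(v)$ is labeled $*$, use $*$.
    \item[(c)] If $v \in L$, $E(v) \neq \emptyset$, and every member of $E(v)$ is labeled $*$, use $\ell_i$.
    \item[(d)] Otherwise $v \in L$, and $E(v)$ consists of a vertex labeled $*$ and a vertex $u$ with a numerical label. Use $f(u)$ if $u \in D$, and a number not used so far if $u \in L$.
\end{enumerate}
Condition (1) is immediate from rules (b)--(d).

For (2), suppose first that $d$ lies in some $C_i$, and let $\ell = f(d)$. By (a), at most one member of $E(d)$ has a label outside $\{*,\ell\}$. Any other $M$-neighbor $v$ of $d$ is in $L$ and has $d \in E(v)$. It is therefore labeled by (b) or (d), and gets $*$ or $\ell$.

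Now suppose $d$ is not adjacent to $x$ in $M^*$. Adjacent bags meet in cliques, so $T_x \cap T_d$ contains at most one bag. Let $B_i$ be the bag of $T_x$ nearest to $T_d$. If $v$ is an $M$-neighbor of $d$, then $T_v$ meets both $T_x$ and $T_d$, so it contains $B_i$. Thus all $M$-neighbors of $d$ are in $L \cap C_i$. Let $\ell = \ell_i$. A vertex of $L \cap C_i$ with a label outside $\{*,\ell\}$ is either $v_n$, or a new vertex labeled by (d). In the second case it is $v_{n-1}$ and is adjacent in $M$ to $v_n$. So these vertices form a clique in $M$.
\end{proof}

\subsection{Cuts}

Let $G$ be a connected locally finite graph with no $K_5$ minor. Let $A \subset V(G)$ be a connected set, possibly infinite, such that $L = N(A)$ is finite. We call $L$ a \textit{layer}, and the components of $G - N[A]$ its \textit{cuts}. There are finitely many of these. Contracting $A$ and each cut to a point gives a graph as in Lemma \ref{lem:label}, and hence a labeling $f$ of $L$.

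For a cut $Z$, let $S_Z = N(Z) \subset L$. Fix a number $\ell$ for $Z$ as in Lemma \ref{lem:label}(2). Let $P_Z$ be the set of vertices of $S_Z$ labeled $\ell$, and $K_Z$ the clique of vertices of $S_Z$ labeled neither $\ell$ nor $*$.

\begin{definition}\label{def:respect}
A coloring $c$ \textit{respects} $Z$ if for all distinct $u,v \in P_Z \cup K_Z$, we have $c(u) = c(v)$ exactly when $u,v \in P_Z$.
\end{definition}

Thus any two $4$-colorings which respect $Z$ agree on $P_Z \cup K_Z$ up to a permutation of the colors.

Let $Z^*$ be the component of $G - S_Z$ containing $A$. We call $Z$ and $Z^*$ the two \textit{sides} of $Z$. They are distinct components of $G - S_Z$, and $N(Z) = N(Z^*) = S_Z$.

\subsection{Permuting the Colors}

Finally, a spare color lets us carry out a permutation gradually. We identify $k$ with $\{0,\ldots,k-1\}$.

\begin{lemma}\label{lem:permute}
For each permutation $\pi$ of $4$ there are injections $\iota^\pi_0,\ldots,\iota^\pi_6 : 4 \rightarrow 5$ such that $\iota^\pi_0 = \pi$, $\iota^\pi_6$ is the inclusion, and $\iota^\pi_i(a) \neq \iota^\pi_j(b)$ whenever $a \neq b$ and $|i - j| \leq 1$.
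\end{lemma}

\begin{proof}
We move between injections by changing the value at one point at a time. A cycle of $\pi$ of length $m \geq 2$ can be undone in $m+1$ moves: send one of its points to the spare color, correct the other $m-1$ in turn, then correct the first. So six moves suffice, and we repeat the last injection if fewer are used. Two consecutive injections agree on at least one of $a$ and $b$, so the last condition follows from injectivity.
\end{proof}

\section{Borel Colorings}\label{sec:borel}

Until Section \ref{subsec:assemble}, $G$ is an infinite connected locally finite graph with no $K_5$ minor, and $V(G) = U_0 \sqcup U_1$ is a partition such that the components of $G \res U_1$ are finite. Let $h(v) = \rho_G(v,U_0)$.

\subsection{Choosing the Layers}

Let $Y$ be a component of $G \res U_1$ which contains a vertex $y$ with $h(y) \geq 2$, and fix such a $y$. Let $h_Y$ equal $h$ on $Y$ and $0$ elsewhere. Since $N(Y) \subset U_0$, the function $h_Y$ changes by at most $1$ along each edge. Put
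$$R_j = \begin{cases} \{v \mid h_Y(v) \geq 2\} & \text{if $j$ is even,} \\ \{v \mid h_Y(v) \leq 2\} & \text{if $j$ is odd.} \end{cases}$$
Let $A_{-1} = \emptyset$. For $j \in \omega$, let $A_j$ be the component of $y$ in $G \res (A_{j-1} \cup R_j)$, and let $L_j = N(A_j)$. Informally, we explore $G$ from $y$, alternating between the interior of $Y$ and its exterior. The sets $A_j$ may be infinite.

\begin{lemma}\label{lem:layers}
For each such $Y$:
\begin{enumerate}
    \item $h_Y$ equals $1$ on $L_j$ for even $j$, and $3$ for odd $j$. In particular $L_j \subset Y$.
    \item $N[L_j] \subset A_{j+1}$ for all $j$.
    \item $A_j = V(G)$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) by induction, so we may assume $N[A_{j-1}] \subset A_j$. Let $v \in L_j$, with neighbor $u \in A_j$. Since $v \notin A_j$, we have $v \notin R_j$ and $u \notin A_{j-1}$. Hence $u \in R_j$, and (1) follows. By (1), $N[L_j] \subset R_{j+1}$, which gives (2).

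The $L_j$ are now disjoint subsets of the finite set $Y$, so one of them is empty. As $G$ is connected, (3) follows.
\end{proof}

From now on the \textit{layers} are the sets $L_j$, over all $Y$ and $j$, and the \textit{cuts} are their cuts. Label each layer using Lemma \ref{lem:label}, and let $I$ be the set of all vertices labeled $*$. Distinct layers are disjoint and have no edges between them: for the same $Y$ this is Lemma \ref{lem:layers}(2), and for different $Y$ it follows from $L_j \subset Y$. Therefore $I$ is independent. Also, $h \leq 3$ on every layer.

The next lemma says that cuts do not cross.

\begin{lemma}\label{lem:cross}
If $Z$ and $Z'$ are cuts, then $S_{Z'}$ is either contained in $Z$ or disjoint from $Z$.
\end{lemma}

\begin{proof}
Say $Z$ comes from $Y$ and $j$, and $Z'$ from $Y'$ and $j'$. If $Y' = Y$ and $j' \leq j$, then $S_{Z'} \subset N[A_j]$, which misses $Z$. Otherwise it suffices to find a connected set which contains $S_{Z'}$ and misses $N(Z)$. If $Y' \neq Y$, take $Y'$. If $Y' = Y$ and $j' > j$, take $Z' \cup S_{Z'}$, which misses $A_{j'} \supset L_j$.
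\end{proof}

Call a vertex $v$ \textit{deep} if $h(v) \geq 4$. Call two deep vertices equivalent if they belong to exactly the same cuts, and call the equivalence classes \textit{blocks}.

\begin{lemma}\label{lem:blocks}
Adjacent deep vertices lie in the same block, and every block is finite.
\end{lemma}

\begin{proof}
An edge leaving a cut ends in a layer, and layers contain no deep vertices. This gives the first statement.

For the second, let $u$ be deep and let $Y$ be its component in $G \res U_1$. We show that each $v \notin Y$ is separated from $u$ by one of the cuts coming from $Y$. Since $h_Y(u) \geq 4$, the least $j$ with $u \in A_j$ is even. Since $h_Y(v) = 0$, the least $j$ with $v \in A_j$ is odd. So some $A_j$ contains exactly one of $u$ and $v$. The other is not in $L_j$, by Lemma \ref{lem:layers}(1), so it lies in a cut of $L_j$.
\end{proof}

\subsection{Good Colorings}

No definability is involved in this subsection. Call a proper $4$-coloring of $G - I$ \textit{good} if it respects every cut. We first show that good colorings exist.

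\begin{lemma}\label{lem:contract}
Let $Z_1,\ldots,Z_m$ be cuts, let $F_i$ be a side of $Z_i$, and let $F = \bigcup_i F_i$. Suppose the $F_i$ are pairwise disjoint and $F$ misses every $S_{Z_i}$. Then $G - (I \cup F)$ has a proper $4$-coloring which respects $Z_1,\ldots,Z_m$.
\end{lemma}

\begin{proof}
Delete $I \setminus F$. For each $i$, contract all edges inside $F_i$ and all edges between $F_i$ and $P_{Z_i}$, discarding loops and parallel edges. The result has no $K_5$ minor, so it has a proper $4$-coloring. Give each vertex outside $I \cup F$ the color of its image.

If two such vertices have the same image, they are linked by a chain of intersecting sets $P_{Z_i}$. They therefore lie in the same layer and have the same label, so they are not adjacent. Thus our coloring is proper.

The coloring is constant on $P_{Z_i}$, as $P_{Z_i} \subset N(F_i)$, and injective on the clique $K_{Z_i}$. Finally, let $u \in P_{Z_i}$ and $v \in K_{Z_i}$. Their labels differ, so their images are distinct. Their images are adjacent because $v$ has a neighbor in $F_i$. So $u$ and $v$ get different colors.
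\end{proof}

Suppose $c$ and $c'$ are proper $4$-colorings of $G - I$ which both respect a cut $Z$. Choose a permutation $\pi$ with $\pi \circ c' = c$ on $S_Z \setminus I$. The coloring which equals $\pi \circ c'$ on $Z \setminus I$ and $c$ elsewhere is then proper. We say it is obtained by \textit{splicing} $c'$ into $c$ along $Z$. By Lemma \ref{lem:cross}, splicing one good coloring into another gives a good coloring.

\begin{lemma}\label{lem:good}
There is a good coloring.
\end{lemma}

\begin{proof}
By compactness, it is enough to find a proper $4$-coloring of $G - I$ respecting a given finite set $\Z$ of cuts. We use induction on $|\Z|$. For distinct $Z,Z' \in \Z$, say $Z'$ is \textit{inside} $Z$ if $S_{Z'} \subset Z$, and \textit{outside} $Z$ if $S_{Z'} \cap Z = \emptyset$. By Lemma \ref{lem:cross}, exactly one of these holds.

Suppose some $Z \in \Z$ has members of $\Z$ both inside and outside it. By induction, there is a $c$ respecting $Z$ and the members outside it, and a $c'$ respecting $Z$ and the members inside it. Splicing $c'$ into $c$ along $Z$ gives what we want.

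Now suppose there is no such $Z$. Let $F_Z = Z$ if no member of $\Z$ is inside $Z$, and $F_Z = Z^*$ otherwise. In either case, $F_Z$ misses $S_{Z'}$ for all $Z' \in \Z$.

These sides are pairwise disjoint. Indeed, suppose $Z \neq Z'$ and $F_Z$ meets $F_{Z'}$. Each is connected and misses the neighborhood of the other, so they are equal. Then $S_Z = S_{Z'}$, so each of $Z,Z'$ is outside the other. By our assumption nothing is inside either of them, and so $Z = F_Z = F_{Z'} = Z'$, a contradiction.

Lemma \ref{lem:contract} now gives a coloring of $G - (I \cup \bigcup_{Z \in \Z} F_Z)$ respecting $\Z$. To extend it to $F_Z \setminus I$, apply the same lemma to the single cut $Z$ and its other side. This gives a proper coloring of $(F_Z \cup S_Z) \setminus I$ which respects $Z$, and after a permutation it agrees with ours on $S_Z \setminus I$. As $N(F_Z) = S_Z$, the extensions for different $Z$ do not interfere.
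\end{proof}

The following lemma is the reason for building the cuts. It says that the blocks can be colored independently of one another, up to permutations.

\begin{lemma}\label{lem:independent}
Let $Q_1,\ldots,Q_m$ be distinct blocks and $c_1,\ldots,c_m$ good colorings. Then there are a good coloring $c$ and permutations $\pi_1,\ldots,\pi_m$ of $4$ such that $c \res Q_i = \pi_i \circ (c_i \res Q_i)$ for each $i$.
\end{lemma}

\begin{proof}
The case $m = 0$ is Lemma \ref{lem:good}, and $m = 1$ is trivial. If $m \geq 2$, some cut $Z$ contains exactly one of $Q_1$ and $Q_2$. Every block is contained in $Z$ or disjoint from it. Apply induction separately to the $Q_i$ contained in $Z$ and to the rest, and splice the first coloring into the second along $Z$.
\end{proof}

\subsection{From Good Colorings to Borel Colorings}\label{subsec:assemble}

We return to Borel graphs, which need not be connected.

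\begin{prop}\label{prop:scale}
Let $G$ be a locally finite Borel graph with no $K_5$ minor. Suppose $V(G) = U_0 \sqcup U_1$ is a Borel partition such that the components of $G^{21} \res U_0$ and of $G \res U_1$ are finite. Then $\chi_B(G) \leq 5$.
\end{prop}

\begin{proof}
The finite components of $G$ can be $4$-colored in a Borel way, so assume there are none. Carry out the constructions above in each component.

Call a component of $G \res \{v \mid h(v) \leq 10\}$ a \textit{zone}. If two vertices of a zone are adjacent, any nearest points of $U_0$ to them are within distance $21$ of each other. So each zone lies within distance $10$ of a single component of $G^{21} \res U_0$, and is finite.

For each block $Q$, choose a map $c_Q : Q \rightarrow 4$ which extends to a good coloring of its component. Each zone $W$ meets finitely many blocks. So by Lemma \ref{lem:independent} we can choose a proper $4$-coloring $c_W$ of $G \res (W \setminus I)$, and a permutation $\pi(W,Q)$ for each block $Q$ meeting $W$, such that
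$$c_W = \pi(W,Q) \circ c_Q \quad \text{on } W \cap Q.$$
Writing $W$ and $Q$ for the zone and the block of $v$ when they exist, define
$$c(v) = \begin{cases}
4 & \text{if } v \in I, \\
c_W(v) & \text{if } v \notin I \text{ and } h(v) \leq 4, \\
\iota^{\pi(W,Q)}_{h(v)-4}(c_Q(v)) & \text{if } 4 \leq h(v) \leq 10, \\
c_Q(v) & \text{if } h(v) \geq 10.
\end{cases}$$
The cases agree where they overlap.

To see that $c$ is proper, let $u$ and $v$ be adjacent. Then $h(u)$ and $h(v)$ both lie in one of the intervals $[0,4]$, $[4,10]$, $[10,\infty)$. In the first case, $u$ and $v$ share a zone $W$, and we use that $I$ is independent and $c_W$ is a proper coloring which omits the color $4$. In the other two cases they share a block $Q$ by Lemma \ref{lem:blocks}, and $c_Q(u) \neq c_Q(v)$. This settles the third case. In the second they also share a zone, and Lemma \ref{lem:permute} applies.

It remains to check that $c$ can be made Borel. We chose a vertex $y$ for each $Y$, a labeling and the numbers $\ell$ for each layer, a map for each block, and a coloring and permutations for each zone. Each of these is a finite object attached to a finite set of vertices. So we can fix a Borel linear order on $V(G)$ and always take the least valid choice, provided validity is a Borel condition. Membership in the sets $A_j$, the layers, the cuts, and the blocks is expressed by quantifying over natural numbers and finite paths from given vertices, so it is Borel by the Lusin--Novikov theorem. By compactness, $c_Q$ extends to a good coloring exactly when, for every $n$, it extends to a coloring satisfying all the constraints contained in the radius $n$ ball around $Q$. This is Borel as well.
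\end{proof}

To finish, we need the following known results.

\begin{theorem}\label{thm:asi}
Let $G$ be a locally finite Borel graph.
\begin{enumerate}
    \item \textnormal{(\cite{asdim})} If $G$ has no $K_t$ minor for some $t$, its asymptotic dimension is at most $2$.
    \item \textnormal{(\cite[Section 4]{dimension})} If $\asi(G) < \infty$, the Borel asymptotic dimension of $G$ equals its asymptotic dimension. If the Borel asymptotic dimension is finite, then $\asi(G) \leq 1$.
    \item \textnormal{(\cite{CM}, \cite{dimension})} There is an invariant comeager Borel set $X$ with $\asi(G \res X) \leq 1$. If $G$ is $\mu$-hyperfinite for a Borel probability measure $\mu$, there is an invariant $\mu$-conull Borel set with the same property.
\end{enumerate}
\end{theorem}

We can now prove Theorem \ref{thm:main} and Corollary \ref{cor:main}:

\begin{proof}
If $G$ has no $K_5$ minor and $\asi(G) < \infty$, then $\asi(G) \leq 1$ by parts (1) and (2) of Theorem \ref{thm:asi}. So Proposition \ref{prop:scale} applies. For the corollary, apply the theorem to $G \res X$ with $X$ as in part (3), and use an arbitrary proper $4$-coloring off $X$.
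\end{proof}

\section{List Colorings}\label{sec:list}

Contraction is of no use once the vertices have different lists. For Theorem \ref{thm:list} we instead combine two known results. Call a list assignment $\Lambda$ \textit{admissible} if it satisfies one of the three hypotheses of that theorem. A \textit{$\Lambda$-coloring} is a proper coloring from the lists.

The first result is the planar case of the linear bound of Postle and Thomas for precolored vertices (\cite[Section 3]{PT}, see also Theorem 1.4 there). For $S = \emptyset$ it contains Thomassen's theorems \cite{thomassen5,thomassen3}.

\begin{theorem}\label{thm:PT}
There is an integer $\beta \geq 1$ with the following property. Let $H$ be a finite planar graph with an admissible list assignment $\Lambda$, let $S \subset V(H)$, and let $\phi$ assign each vertex of $S$ a color from its list. If $\phi$ does not extend to a $\Lambda$-coloring of $H$, there is a set $K \supset S$ with $|K| \leq \beta |S|$ such that $\phi$ does not extend to a $\Lambda$-coloring of $H \res K$.
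\end{theorem}

The second is due to Marks and Unger \cite[Lemma 3.1]{MU}, and we use it in the way they do for matchings.

\begin{lemma}\label{lem:MU}
Let $G$ be a locally finite Borel graph and $g : \omega \rightarrow \omega$. There are disjoint Borel sets $C_0,C_1,\ldots$ whose union is invariant and comeager, such that distinct points of $C_n$ are at distance greater than $g(n)$.
\end{lemma}

We now prove Theorem \ref{thm:list}:

\begin{proof}
Let $\phi$ be a partial choice of colors from the lists. An \textit{obstruction} to $\phi$ is a minimal finite set $K$ such that no $\Lambda$-coloring of $G \res K$ agrees with $\phi$ on $K \cap \dom(\phi)$. By minimality, an obstruction is connected, and by Theorem \ref{thm:PT} it satisfies $|K| \leq \beta |K \cap \dom(\phi)|$. In particular, the empty function has no obstruction. By compactness, a function with no obstruction extends to a $\Lambda$-coloring of $G$.

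Apply Lemma \ref{lem:MU} with $g(n) = 2^{n+3}\beta$. If a finite connected set $K$ contains at least two points of $C_i$, then the balls of radius $g(i)/2$ around these points are disjoint, and each contains at least $g(i)/2$ vertices of $K$. Hence in all cases $|K \cap C_i| \leq 1 + 2|K|/g(i)$. So if $K$ is an obstruction to a function with domain $C_0 \cup \cdots \cup C_n$, then
$$|K| \leq \beta \sum_{i \leq n} \left(1 + \frac{2|K|}{g(i)}\right) \leq \beta(n+1) + \frac{|K|}{2}.$$
Thus $|K| \leq 2\beta(n+1) < g(n)$, and $K$ contains at most one point of $C_n$.

Suppose we have a Borel $\phi$ on $C_0 \cup \cdots \cup C_{n-1}$ with no obstruction. Give each $x \in C_n$ the least color $a \in \Lambda(x)$ such that $\phi \cup \{(x,a)\}$ has no obstruction. There is such a color because $\phi$ extends to a $\Lambda$-coloring, and the choice is Borel. An obstruction to the resulting function would have to contain two points of $C_n$, so there is none.

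Taking the union over $n$ gives a Borel $\Lambda$-coloring of an invariant comeager set. We use an arbitrary $\Lambda$-coloring elsewhere.
\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{Sharpness}\label{subsec:sharp}

The following examples are of a standard kind, and we include them only to confirm that the bounds above are exact. Let $T$ be an irrational rotation of the circle. For $n \geq 1$, a measurable or Baire measurable $T^n$-invariant function with finite range is constant off a null or meager set, respectively. In particular, the acyclic graph joining $x$ to $Tx$ needs three colors in both senses.

Next, join $x$ to $Tx$, $T^2x$, and $T^3x$. This graph is hyperfinite. It is planar, since each vertex along an orbit can be drawn inside the face formed by the previous three. Any four consecutive vertices form a clique, so a proper $4$-coloring is $T^4$-invariant. Thus five colors are needed. Restricting to a set as in Theorem \ref{thm:asi}(3) shows that Theorem \ref{thm:main} is sharp as well.

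Finally, on pairs $(x,i)$ with $i \in \mathbb{Z}/5$, join $(x,i)$ to $(x,i+1)$ and to $(Tx,-i)$. Each component is a cylindrical grid, so this graph is planar and triangle-free. Given a proper coloring by $\mathbb{Z}/3$, represent the color difference along each directed edge by $\pm 1$. Let $w(x)$ be the sum of these around the $5$-cycle over $x$, so that $w(x) = \pm 3$. The sum around any $4$-cycle is $0$, so $w(Tx) = -w(x)$. Thus $w$ is $T^2$-invariant but not constant on any comeager or conull set, and four colors are needed.

The largest Baire measurable chromatic numbers of locally finite planar Borel graphs of girth at least $3$, $4$, and $5$ are therefore exactly $5$, $4$, and $3$.

\subsection{Possible extensions}

Section \ref{sec:borel} uses only that our class is closed under minors, is $4$-colorable, and satisfies Lemma \ref{lem:label}. We do not know a substitute for that lemma for larger excluded minors.

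\begin{question}
Let $t \geq 6$, and suppose every finite graph with no $K_t$ minor is $k$-colorable. Does every locally finite Borel graph with no $K_t$ minor satisfy $\chi_{BM} \leq k+1$?
\end{question}

The proof in Section \ref{sec:list} depends on covering a large set by very sparse ones, which is special to Baire category.

\begin{question}
Does Theorem \ref{thm:list} hold with a Borel coloring when $\asi(G) < \infty$?
\end{question}

For planar $G$ we now have $\chi_{BM}(G) \leq \chi(G) + 1$ when $\chi(G) = 4$, and \cite{CM} gives the same when $\chi(G) \leq 2$. One case remains.

\begin{question}
Does every $3$-colorable locally finite planar Borel graph have a Baire measurable proper $4$-coloring?
\end{question}

\end{document}
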